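# Universality of linear families of initial data for the semilinear heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal G$ be the set of initial data for which the solution of $u_t-\Delta u=|u|^{p-1}u$ is global. We prove that every odd continuous finite-dimensional family of functions is approximated, after an arbitrarily short time, by the solutions starting from a *linear* family of data. It follows that $\mathcal G$ is not star-shaped about any point, in every smooth bounded domain, in every dimension and for every $p>1$. We then determine which patterns of global existence can occur. In $\mathbb R^n$ with $p>1+2/n$, every compact symmetric subset of $\mathbb R^k$ containing the origin is exactly a linear section of $\mathcal G$. In bounded domains with subcritical $p$, every finite pattern of intervals and points occurs exactly along a segment of a ray.

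## 1. Introduction

Let $n\ge1$ and $p>1$, and let $\Omega$ be a smooth bounded domain in $\mathbb R^n$ or the whole space. Put $F(s)=|s|^{p-1}s$ and consider
$$u_t-\Delta u=F(u)\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0,\qquad u(0)=v\in C_0(\Omega).\tag{1}$$
Write $S(t)v$ for the solution and $T(v)$ for its maximal existence time. Set
$$\mathcal G=\{v:T(v)=\infty\},\qquad \mathcal B=\{v:T(v)<\infty\},\qquad \mathcal G_0=\{v\in\mathcal G:\|S(t)v\|_\infty\to0\}.$$
Let $p_S=(n+2)/(n-2)$ for $n\geq3$, and $p_S=\infty$ for $n\le2$.

In a bounded domain, small multiples of a smooth nonzero datum $\phi$ lie in $\mathcal G_0$ and large multiples lie in $\mathcal B$. The basic question is what happens in between. That is, what can the set
$$\Lambda(\phi)=\{\theta\ge0:\theta\phi\in\mathcal G\}$$
look like, and what is the geometry of $\mathcal G$?

### Previous results

If $\phi\geq0$, then $\Lambda(\phi)$ is an interval. In fact the nonnegative part of $\mathcal G$ is convex (Lions [19]).

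Cazenave, Dickstein and Weissler [5] discovered that $\mathcal G$ need not be star-shaped. Suppose $\Omega$ is a ball, $n\ge3$, $p<p_S$ is close to $p_S$, and $\phi$ is a radial sign-changing stationary solution. Then $1$ is an isolated point of $\Lambda(\phi)$. The same conclusion was later obtained, for suitable stationary solutions, in the following cases:

- the three-dimensional ball with $p$ close to $1$ [6];
- the disc [12] and certain other planar domains [13], with $p$ large;
- general bounded domains with $n\geq3$ and $p<p_S$ close to $p_S$ (Marino, Pacella and Sciunzi [21]);
- annuli with a small hole and $p=p_S$, with a weaker conclusion in other perforated domains [18].

Further structural results, including non-convexity of $\mathcal G$, are in [7, 8]. In $\mathbb R^n$ with $p<1+2/n$, there are global data whose small multiples blow up [9].

The results on star-shapedness in bounded domains all rest on the asymptotics of particular stationary solutions. To our knowledge, the question was open for general $p$, and in particular for $n=1$ and for $p>p_S$. We know of no earlier result that prescribes $\Lambda(\phi)$, or that produces arbitrarily many components.

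### New results

Let $X=C_0(\Omega)\cap L^1(\Omega)$, with norm $\|v\|=\|v\|_\infty+\|v\|_1$. For bounded $\Omega$ this is just $C_0(\Omega)$. Since $S(t)$ is odd, it maps linear families to odd families. Our first theorem says that, up to an arbitrarily small error, there is no other constraint.

**Theorem 1 (universality).** *Let $a\in X$ and $Q=[-R,R]^k$, and let $\Gamma:Q\to X$ be continuous and odd. For every $\varepsilon>0$ there are a linear map $L:\mathbb R^k\to C_c^\infty(\Omega)$ and a time $\tau\in(0,\varepsilon)$ such that, for all $\xi\in Q$,*
$$T(a+L\xi)>\tau,\qquad \|S(\tau)(a+L\xi)-a-\Gamma(\xi)\|<\varepsilon .$$
*If $\Gamma$ is $C^1$, one can also require $\|\xi\cdot\nabla_\xi[S(\tau)(a+L\xi)-\Gamma(\xi)]\|<\varepsilon$ on $Q$.*

*The same holds if $F$ in (1) is replaced by any $f\in C^1(\mathbb R)$ such that $f(0)=0$ and $f'(s)/F'(s)\to\kappa\in\mathbb R\setminus\{0\}$ as $|s|\to\infty$.*

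We call $K\subset\mathbb R^k$ symmetric if $K=-K$.

**Theorem 2 (all bounded domains, all exponents).** *Let $\Omega$ be bounded, $n\ge1$ and $p>1$.*

(a) *Let $K,K'\subset\mathbb R^k$ be disjoint, compact and symmetric, with $0\in K$. There is a linear map $L:\mathbb R^k\to C_c^\infty(\Omega)$ with $L(K)\subset\mathcal G_0$ and $L(K')\subset\mathcal B$.*

(b) *Neither $\mathcal G$ nor $\mathcal G_0$ is star-shaped about any point.*

(c) *Every $v\in C_0(\Omega)$ is the average of three elements of $\mathcal G_0$. Two elements, even of $\mathcal G$, do not suffice in general.*

In the whole space the sections of $\mathcal G$ can be prescribed exactly.

**Theorem 3 (classification of sections).** *Let $\Omega=\mathbb R^n$ and $p>1+2/n$. For every compact symmetric $K\subset\mathbb R^k$ containing $0$, there is an injective linear map $L:\mathbb R^k\to C_0(\mathbb R^n)\cap C^\infty(\mathbb R^n)$ such that*
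$$L^{-1}(\mathcal G)=K.$$
*If also $p<p_S$, then conversely $L^{-1}(\mathcal G)$ is such a set for every injective linear $L:\mathbb R^k\to C_0(\mathbb R^n)$.*

Thus for $1+2/n<p<p_S$, the sets $\Lambda(\phi)$ with $0\neq\phi\in C_0(\mathbb R^n)$ are precisely the compact subsets of $[0,\infty)$ that contain $0$. The Cantor set is one of them.

**Theorem 4 (exact patterns in bounded domains).** *Let $\Omega$ be bounded and $1<p<p_S$. Let $K\subset[0,\infty)$ be a finite union of compact intervals and points that contains some interval $[0,\delta]$, $\delta>0$. For every $R_1>\max K$ there is $\phi\in C_c^\infty(\Omega)$ with*
$$\Lambda(\phi)\cap[0,R_1]=K.$$
*If $p>1+2/n$, one can achieve $\Lambda(\phi)=K$. In both statements one may assign a sign-changing stationary solution to each isolated point $\theta$ of $K$, and require that $S(t)(\theta\phi)$ converge to it.*

In this setting $\Lambda(\phi)$ is always compact and contains some $[0,\delta]$ when $0\ne\phi\in C_c^\infty(\Omega)$. So for $1+2/n<p<p_S$, Theorem 4 lists all possibilities with finitely many components. We do not decide whether infinitely many components can occur in a bounded domain.

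### Method

A rapid oscillation of suitable amplitude dissipates almost at once, but leaves behind a slowly varying residue. Multiplying the oscillation by $s$ multiplies the residue by $F(s)$. Nesting such oscillations allows us to add functions of the parameter $\xi$ and to compose them with $F$. These two operations generate all odd functions.

Transfer from high to low frequencies is the mechanism of norm inflation [2, 3, 10], and iterated versions are used for the Navier–Stokes equations in [11]. Our closure argument is modelled on saturation in geometric control theory [1, 17]; see [4] for a Stone–Weierstrass form of it. Here there is no control force, and the saturation takes place among functions of the parameter.

### Standard facts

We use the comparison principle and the following facts, for which [23] is a general reference.

**(F1)** The heat semigroup is a strongly continuous contraction semigroup on $X$, and $C_c^\infty(\Omega)$ is dense in $X$. The map $S(t)$ is $C^1$ on the open set $\{v\in X:T(v)>t\}$, and its derivative solves the linearized equation.

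**(F2)** Let $\Omega$ be bounded. Then $\mathcal G_0$ is an open neighbourhood of $0$. For $t>0$, $S(t)$ is $C^1$ as a map into $C_0^1=C^1(\overline\Omega)\cap X$. Data $v\in C^1_0$ with negative energy
$$E(v)=\frac12\int|\nabla v|^2-\frac1{p+1}\int|v|^{p+1}$$
blow up. Since $E$ decreases along solutions, such data are interior points of $\mathcal B$.

**(F3)** If $\Omega$ is bounded and $p<p_S$, then $\mathcal B$ is open [22]. Moreover, positive and sign-changing stationary solutions exist.

## 2. The residue of a rapid oscillation

In Sections 2 and 3 the nonlinearity is a general $f$ as in Theorem 1. Then $|f'(s)|\le C(1+|s|^{p-1})$, and
$$f_A(s):=A^{-p}f(As)\longrightarrow\kappa F(s)\quad\text{in }C^1_{\rm loc}(\mathbb R)\text{ as }A\to\infty.\tag{2}$$
We write $\langle\cdot\rangle$ for the mean of a $2\pi$-periodic function.

**Lemma 5.** *There is a real trigonometric polynomial $g(y)=\sum_{j\neq0}g_je^{ijy}$ such that $G(y,\sigma)=\sum_j g_je^{ijy-j^2\sigma}$ satisfies*
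$$\kappa\int_0^\infty\langle F(G(\cdot,\sigma))\rangle\,d\sigma=1.$$

*Proof.* Let
$$c(\epsilon)=\int_0^\infty\langle F(e^{-\sigma}\cos y+\epsilon e^{-4\sigma}\cos2y)\rangle\,d\sigma.$$
Since $\langle\cos 2y\rangle=0$,
$$c'(0)=\frac p{p+3}\Big\langle\big(|\cos y|^{p-1}-2^{-(p-1)/2}\big)\cos2y\Big\rangle .$$
The two factors in the mean have the same sign, so $c'(0)>0$. Choose $\epsilon$ with $c(\epsilon)\ne0$, and take $g=\lambda(\cos y+\epsilon\cos2y)$ with $\kappa F(\lambda)c(\epsilon)=1$. ∎

**Proposition 6.** *Let $b\in C_c^\infty(\Omega)$, and set*
$$\psi_N(x)=N^{2/p}\,b(x)\,g(Nx_1),\qquad \Phi_N(v,s)=S(1/N)(v+s\psi_N).$$
*Let $\mathcal K\subset X\times\mathbb R$ be compact. Then $\Phi_N$ is defined on $\mathcal K$ for large $N$. As $N\to\infty$,*
$$\Phi_N(v,s)\to v+F(s)F(b),\qquad \Phi_N'(v,s)(\dot v,\dot s)\to\dot v+F'(s)\dot s\,F(b)$$
*in $X$, uniformly for $(v,s),(\dot v,\dot s)\in\mathcal K$.*

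*Proof.* Put $A=N^{2/p}$, so that $A^p=N^2$. All estimates below are uniform on $\mathcal K$.

**Step 1: linear estimates.** For $\beta\in C_c^\infty(\Omega)$ and an integer $j\ne0$, let $P=2ijN\partial_1+\Delta$ and
$$W_{j,\beta}=e^{ijNx_1-j^2N^2t}(\beta+tP\beta).$$
This function is supported in $\operatorname{supp}\beta$, and
$$(\partial_t-\Delta)W_{j,\beta}=-t\,e^{ijNx_1-j^2N^2t}P^2\beta .$$
The right side has norm $O(N^{-2})$ in $L^1(0,\infty;X)$. By Duhamel's formula,
$$\|e^{t\Delta}(\beta e^{ijNx_1})\|\le C(e^{-N^2t/2}+N^{-2}).$$
Consequently, if $t_N\to0$ and $N^2t_N\to\infty$, then
$$e^{t_N\Delta}\big[\beta\, q(Nx_1)\big]\to\langle q\rangle\beta\quad\text{in }X\tag{3}$$
for every trigonometric polynomial $q$. By density and contractivity, (3) holds for all $\beta\in X$ and all continuous $2\pi$-periodic $q$.

Let $W=A\sum_jg_jW_{j,b}$ and $\mathcal R=(\partial_t-\Delta)W$. Then $W$ is real, $W(0)=\psi_N$, and
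$$\|W(t)\|\le CAe^{-N^2t/2},\qquad \|A^{-1}W(\sigma/N^2)-b\,G(Nx_1,\sigma)\|\le C/N.\tag{4}$$
In particular $W(1/N)\to0$. Also
$$\int_0^{1/N}\|W\|^p\,dt\le C,\qquad \int_0^{1/N}\big(1+\|W\|^{p-1}+\|\mathcal R\|\big)\,dt\le C\Big(\frac1N+\frac1A+\frac A{N^2}\Big)\to0.\tag{5}$$

**Step 2: bounds.** Write the solution with datum $v+s\psi_N$ as $u=sW+w$. Write its derivative in the direction $(\dot v,\dot s)$ as $\dot sW+z$. Then
$$w_t-\Delta w=f(sW+w)-s\mathcal R,\qquad w(0)=v,$$
$$z_t-\Delta z=f'(u)(\dot sW+z)-\dot s\mathcal R,\qquad z(0)=\dot v.$$
We have $\|f(sW+w)\|\le C(1+\|W\|^p+\|w\|^p)$. By (5),
$$\|w(t)\|\le C+C\int_0^t\|w\|^p$$
for $t\le1/N$, as long as the solution exists. So for large $N$ the solution exists on $[0,1/N]$, and $\|w\|\le C$ there.

It follows that $\|f'(u)\|_\infty\le C(1+\|W\|^{p-1})$. By (5) and Gronwall's inequality, $\|z\|\le C$ as well.

**Step 3: the limit.** By (5) and Step 2, the terms $\mathcal R$, $f(sW+w)-f(sW)$ and $f'(u)z$ tend to zero in $L^1(0,1/N;X)$. Use Duhamel's formula and substitute $t=\sigma/N^2$. Since $A^p=N^2$, we get
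$$w(1/N)=v+\int_0^Ne^{(1/N-\sigma/N^2)\Delta}\big[f_A(sW/A)\big]\,d\sigma+o(1),$$
$$z(1/N)=\dot v+\dot s\int_0^Ne^{(1/N-\sigma/N^2)\Delta}\big[f_A'(u/A)\,W/A\big]\,d\sigma+o(1).$$
Both brackets are supported in $\operatorname{supp}b$. By (2) and (4), both have norm at most $Ce^{-\sigma/2}$. For fixed $\sigma$ they differ by $o(1)$ from
$$\kappa F(s)F(b)F(G(Nx_1,\sigma))\quad\text{and}\quad\kappa F'(s)F(b)F(G(Nx_1,\sigma)),$$
respectively. Here we used $w/A\to0$ and $F'(sy)y=F'(s)F(y)$. The proposition now follows from (3), dominated convergence and Lemma 5. ∎

## 3. Proof of Theorem 1

For a Banach space $Z$, let $Y(Z)$ be the space of continuous maps $H:Q\to Z$ for which there is a continuous map $DH:Q\to Z$ with
$$\theta\frac d{d\theta}H(\theta\xi)=(DH)(\theta\xi)\qquad(\xi\in Q,\ 0<\theta\le1).$$
It is a Banach space with norm $\sup_Q(\|H\|+\|DH\|)$. The operator $D$ obeys the product and chain rules, and equals $\xi\cdot\nabla$ on $C^1$ maps. In particular $Y:=Y(\mathbb R)$ is a Banach algebra.

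**Step 1: attainable families.** Let $\mathcal A$ be the set of limits in $Y(X)$ of sequences
$$\xi\mapsto S(\tau_m)(a+L_m\xi),$$
where $0<\tau_m\to0$ and $L_m:\mathbb R^k\to C_c^\infty(\Omega)$ is linear. The set $\mathcal A$ is closed. It also has the following property:
$$H_N\in\mathcal A\ \text{ and }\ S(1/N)\circ H_N\to H\text{ in }Y(X)\quad\Longrightarrow\quad H\in\mathcal A.\tag{6}$$
Indeed, for fixed $N$ the map $S(1/N)$ is $C^1$ near the compact set $H_N(Q)$. So composition with it is continuous at $H_N$ in $Y(X)$. Approximate $H_N$ closely enough by some $S(\tau)(a+L\,\cdot)$ with $\tau<1/N$. Then $S(1/N+\tau)(a+L\,\cdot)$ is within $1/N$ of $S(1/N)\circ H_N$, which proves (6).

**Step 2: saturation.** Call a linear subspace $V\subset Y$ *good* if $a+\sum_i v_i(\xi)e_i$ belongs to $\mathcal A$ for all finite collections $v_i\in V$, $e_i\in X$.

The space of linear forms is good, by Proposition 6 with $s=\dot s=0$ and the density of $C_c^\infty(\Omega)$. The closure of a good space is good, and so is the union of a chain of good spaces. By Zorn's lemma there is a maximal good space $V$ containing the linear forms, and it is closed.

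We claim that
$$v\in V\quad\Longrightarrow\quad F(v)\in V.\tag{7}$$
Let $H=a+\sum v_ie_i$ with $v_i\in V$, and let $b\in C_c^\infty(\Omega)$. Since $V$ is good, $H+v\psi_N\in\mathcal A$. By Proposition 6,
$$S(1/N)\circ(H+v\psi_N)\to H+F(v)F(b)\quad\text{in }Y(X).$$
By (6), the limit lies in $\mathcal A$. The functions $F(b)$ are dense in $X$: for $e\in C_c(\Omega)$, mollify $F^{-1}(e)$. Hence $V+\mathbb RF(v)$ is good, and maximality gives (7).

**Step 3: $V$ contains all odd polynomials.** The set $\mathcal M=\{m\in Y:mV\subset V\}$ is a closed subalgebra of $Y$ that contains the constants.

Let $\ell$ be a linear form and $w\in V$. By (7),
$$q_t=\frac{F(\ell+tw)-F(\ell)}t\in V .$$
Using $D\ell=\ell$ and $sF'(s)=pF(s)$, we find
$$Dq_t=p\,q_t+F'(\ell+tw)(Dw-w).$$
As $t\to0$, both $q_t$ and $Dq_t$ converge uniformly. So $q_t\to p|\ell|^{p-1}w$ in $Y$. This shows that $m=|\ell|^{p-1}$ belongs to $\mathcal M$.

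Put $\alpha=2/(p-1)$; we keep this notation for the rest of the paper. For $\epsilon>0$, the function $s\mapsto(s+\epsilon)^\alpha$ is a $C^1$ limit of polynomials on the range of $m$. Hence $(m+\epsilon)^\alpha\in\mathcal M$. As $\epsilon\to0$,
$$(m+\epsilon)^\alpha\to\ell^2,\qquad D(m+\epsilon)^\alpha=2m(m+\epsilon)^{\alpha-1}\to2\ell^2$$
uniformly. Thus $\ell^2\in\mathcal M$, and by polarization all products $\xi_i\xi_j$ lie in $\mathcal M$. Since $V$ contains the linear forms, it contains every odd polynomial.

**Step 4: conclusion.** We have shown that $a+\Gamma\in\mathcal A$ whenever $\Gamma$ is an odd polynomial with coefficients in $X$. A continuous odd $\Gamma$ is the uniform limit of the odd parts of its Bernstein polynomials on $Q$. If $\Gamma$ is $C^1$, the convergence holds in $C^1$. ∎

From now on the nonlinearity is $F$.

## 4. Proof of Theorem 2

(a) Choose linearly independent $e_1,\dots,e_k\in C_c^\infty(\Omega)$. On their span, $E<0$ outside a ball. So for large $M$ the odd map
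$$\Gamma(\xi)=M\operatorname{dist}(\xi,K)\sum_i\xi_ie_i\tag{8}$$
vanishes on $K$ and has negative energy on $K'$. Apply Theorem 1 with $a=0$, on a cube containing $K\cup K'$. For small $\varepsilon$, (F2) and compactness give $S(\tau)L\xi\in\mathcal G_0$ on $K$ and $S(\tau)L\xi\in\mathcal B$ on $K'$.

(b) Let $a\in X$. Choose an odd continuous $\Gamma:[-1,1]\to X$ such that $a+\Gamma(1)=0$ and $a+\Gamma(1/2)$ is interior to $\mathcal B$. Theorem 1 gives $\phi$ with $a+\phi\in\mathcal G_0$ and $a+\phi/2\in\mathcal B$.

(c) Let $\xi^1=(1,0)$, $\xi^2=(0,1)$ and $\xi^3=(-1,-1)$. Choose an odd continuous $\Gamma$ with $\Gamma(\xi^i)=-v$ for each $i$, and apply Theorem 1 with $a=v$. The three data $v+L\xi^i$ lie in $\mathcal G_0$, and their average is $v$.

For the last assertion we use the elementary inequality
$$F(s+h)-F(s)\ge2^{1-p}h^p\qquad(s\in\mathbb R,\ h\geq0).\tag{9}$$
Suppose $v\geq0$ and $v\pm\phi\in\mathcal G$. Then
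$$w=\tfrac12\big[S(t)(\phi+v)-S(t)(\phi-v)\big]$$
is global and nonnegative, with $w(0)=v$. By (9), $w_t-\Delta w\ge w^p$, so $v\in\mathcal G$ by comparison. Thus no nonnegative element of $\mathcal B$ is the average of two elements of $\mathcal G$. ∎

## 5. The whole space: proof of Theorem 3

We superpose infinitely many families given by Theorem 1, placed far apart. (Superposition of distant pieces is used for a different purpose in [24].) We need two facts: distant pieces cannot prevent blow-up, and distant decaying pieces do not cause it.

### 5.1. A local form of blow-up

In this subsection the data are bounded and continuous. Set
$$v_{x,r}(y)=r^\alpha v(x+ry),\qquad d\mu=(4\pi)^{-n/2}e^{-|y|^2/4}dy,$$
$$\mathcal E(w)=\int\Big(\frac{|\nabla w|^2}2+\frac{w^2}{2(p-1)}-\frac{|w|^{p+1}}{p+1}\Big)d\mu .$$
Given a solution $u$, a point $x$ and $T>0$, let $w(s)=u(t)_{x,\sqrt{T-t}}$ with $s=-\log(T-t)$. By Giga and Kohn [15], $\mathcal E(w(s))$ is nonincreasing and
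$$\frac12\frac d{ds}\int w^2d\mu=-2\mathcal E(w)+\frac{p-1}{p+1}\int|w|^{p+1}d\mu.\tag{10}$$
If $u$ is global, it follows that
$$\frac{p-1}{p+1}\Big(\int w^2d\mu\Big)^{(p+1)/2}\le2\mathcal E(w).\tag{11}$$
Otherwise (10) and Jensen's inequality would make $\int w^2d\mu$ blow up at a finite value of $s$.

Let $\mathcal B_*$ be the set of data $v$ such that $\mathcal E((S(t)v)_{x,r})<0$ for some $0<t<T(v)$, $x\in\mathbb R^n$ and $r>0$. This set is open in the sup norm. It is invariant under $v\mapsto v_{x,r}$, and $S(\tau)v\in\mathcal B_*$ implies $v\in\mathcal B_*$. Taking $r$ large and then $t$ small shows that $\mathcal B_*$ contains the nonzero constants and all $v\in C_c^\infty$ with $E(v)<0$.

**Lemma 7.** *Let $v_j$ be uniformly bounded data with $T(v_j)=\infty$, and suppose $v_j\to v$ locally uniformly. Then $v\notin\mathcal B_*$.*

The proof is an $\varepsilon$-regularity argument; compare [15, 25].

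*Proof.* Let $u_j$ and $u$ be the solutions. For a short time the $u_j$ are uniformly bounded and converge locally uniformly to $u$. At any small positive time $t_0$ their gradients are uniformly bounded too.

Fix $T_1<\infty$ and take $T=T_1+1$. Monotonicity and (11) bound $\mathcal E(w)$ and $\int w^2d\mu$ for $t\ge t_0$, uniformly in $j$ and $x$. Integrating (10) and using the definition of $\mathcal E$, we obtain
$$\sup_{j,x}\int_{t_0}^{T_1}\!\int_{B(x,1)}\big(u_j^2+|u_j|^{p+1}+|\nabla u_j|^2\big)<\infty.\tag{12}$$

Let $t_*\in(0,T(v)]$ be maximal such that $u_j\to u$ locally uniformly on $\mathbb R^n\times[0,t_*)$. The gradients then converge locally uniformly for $0<t<t_*$, and (12) controls the Gaussian tails. So for every compact interval $J\subset(0,t_*)$,
$$\int_J\mathcal E\big(u_j(t)_{x,\sqrt{T-t}}\big)\,dt\to\int_J\mathcal E\big(u(t)_{x,\sqrt{T-t}}\big)\,dt,\tag{13}$$
locally uniformly in $x\in\mathbb R^n$ and $T>\max J$. The left side is nonnegative by (11). If $t_*=T(v)$, shrinking $J$ to a point proves the lemma.

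Suppose instead that $t_*<T(v)$. Take $\delta>0$ small and $J=[t_*-3\delta,t_*-2\delta]$. Both $u$ and $\nabla u$ are bounded near $t_*$. Hence, for $T\in[t_*-\delta,t_*+2\delta]$, the integrand on the right of (13) is at most $C\delta^\alpha$, with $C$ independent of $x$ and $\delta$.

Fix $R>1$. Use (13), monotonicity and (11), with $T=t+r^2$. For all large $j$ we obtain
$$\int\big(u_j(t)_{x,r}\big)^2d\mu\le C\delta^{2\alpha/(p+1)}\qquad(|x|\le R,\ |t-t_*|\le\delta,\ 0<r\le\sqrt\delta),\tag{14}$$
with $C$ independent of $R$ and $\delta$.

On the cylinder $|x|\le R$, $|t-t_*|\le\delta$, define
$$d(x,t)=\min\{\sqrt\delta,\ R-|x|,\ \sqrt{t-t_*+\delta}\}.$$
We claim that $d^\alpha|u_j|\le2^\alpha$ there. If not, let $(x,t)$ maximize $d^\alpha|u_j|$, and put $r=|u_j(x,t)|^{-1/\alpha}<d(x,t)/2$. On $B(x,r)\times[t-r^2,t]$ we have $d\ge d(x,t)/2$, and hence $|u_j|\le(2/r)^\alpha$.

By interior parabolic estimates, the gradient of $u_j(t)_{x,r}$ is bounded on $B(0,1/2)$ by a constant depending only on $n$ and $p$. This function has modulus $1$ at the origin. So the left side of (14) is at least some $c(n,p)>0$. For small $\delta$ this is a contradiction, and the claim follows.

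Since $R$ is arbitrary, every subsequence of $(u_j)$ has a further subsequence that converges locally uniformly on $\mathbb R^n\times[t_*-\delta/2,t_*+\delta)$ to a bounded solution. The limit agrees with $u$ before $t_*$, and therefore throughout, by uniqueness. This contradicts the maximality of $t_*$. ∎

### 5.2. Decaying solutions

Let $p>1+2/n$. For $v\in X$ put
$$\nu(v)=\int_0^\infty\big\|e^{t\Delta}|v|\big\|_\infty^{p-1}dt .$$
Then $\nu(v)\le C\|v\|^{p-1}$ and $\nu(v_{x,r})=\nu(v)$. Also $\nu(v_1+v_2+v_3)\le3^{p-1}\sum_i\nu(v_i)$.

Following Weissler [26], we use the supersolution
$$\Big(1-(p-1)\int_0^t\big\|e^{s\Delta}|v|\big\|_\infty^{p-1}ds\Big)^{-1/(p-1)}e^{t\Delta}|v| .$$
It shows that if $\nu(v)\le\nu_0:=1/(2p-2)$, then $v\in\mathcal G$ and
$$\nu(S(t)v)\le C\|v\|_1^{p-1}\,t^{1-n(p-1)/2}.$$

Define
$$\mathcal D=\{v\in X\cap\mathcal G:\ \nu(S(t)v)\to0\text{ as }t\to\infty\}.$$
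By the last estimate, $v\in X$ lies in $\mathcal D$ as soon as $\nu(S(t)v)\le\nu_0$ for one $t<T(v)$. It follows that $\mathcal D$ is an open neighbourhood of $0$ in $X$, and that $\nu(S(t)v)\to0$ uniformly on compact subsets of $\mathcal D$. The set $\mathcal D$ is also invariant under $v\mapsto v_{x,r}$.

**Lemma 8.** *Let $\mathcal K\subset\mathcal D$ be compact. If $|y|$ is large, then $v+w(\cdot-y)\in\mathcal D$ for all $v,w\in\mathcal K$.*

*Proof.* Fix $t_1$ such that $\nu(S(t_1)v)\le3^{-p}\nu_0$ on $\mathcal K$. Let $u(t)=S(t)v$ and $\tilde u(t)=(S(t)w)(\cdot-y)$.

For $t\le t_1$, the functions $S(t)v$ and $S(t)w$ range over a compact subset of $X$. Approximating them by compactly supported functions gives
$$\|F(u+\tilde u)-F(u)-F(\tilde u)\|\to0\qquad(|y|\to\infty),$$
uniformly in $t\le t_1$ and $v,w\in\mathcal K$. By Gronwall's inequality,
$$S(t_1)\big(v+w(\cdot-y)\big)=u(t_1)+\tilde u(t_1)+o(1)\quad\text{in }X.$$
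For large $|y|$ the right side has $\nu\le\nu_0$. ∎

### 5.3. The construction

Choose $R\ge1$ with $K\subset\{|\xi|\le R\}$. For a linear map $P$, write $|P|=\sup_{|\xi|\le R}\|P\xi\|_\infty$. The compact symmetric sets
$$K_j=\{\xi:|\xi|\le j,\ \operatorname{dist}(\xi,K)\ge1/j\}$$
exhaust $\mathbb R^k\setminus K$. Start with $L_0=0$ and $\epsilon_0=1$. For each $j\geq1$, make the following choices in order.

1. Apply Theorem 1 to the map (8), with $K'=K_j$. This gives a linear map $P_j:\mathbb R^k\to C_c^\infty$ with $P_j(K)\subset\mathcal D$ and $P_j(K_j)\subset\mathcal B_*$. After a rescaling $v\mapsto v_{0,r}$ with $r$ small, we may assume $|P_j|\le2^{-j}\epsilon_{j-1}$.

2. Choose $r_j$ so large that all $P_j\xi$ are supported in $B(0,r_j)$, and that the following holds: every $v\in C_0$ with $\|v\|_\infty\le j$ that agrees on $B(0,r_j)$ with some $P_j\xi$, $\xi\in K_j$, blows up. Such a radius exists by Lemma 7 and the compactness of $K_j$.

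3. Choose $y_j$ so that $B(y_j,r_j)$ is disjoint from $B(0,j)$ and from all earlier balls $B(y_i,r_i)$, and so that
$$L_j\xi:=L_{j-1}\xi+(P_j\xi)(\cdot-y_j)\in\mathcal D\qquad\text{for all }\xi\in K.$$
This is possible by Lemma 8.

4. Choose $\epsilon_j\in(0,\epsilon_{j-1}]$ so that $T(v)>j$ whenever $\|v-L_j\xi\|_\infty\le\epsilon_j$ for some $\xi\in K$. This is possible by continuous dependence and compactness.

The maps $L_j$ converge to a linear map $L$ with $|L|\le1$ and $|L-L_j|\le\epsilon_j$. Its values lie in $C_0$. They are smooth because the sum is locally finite.

If $\xi\in K$, then $T(L\xi)>j$ for every $j$, by choice 4. If $\xi\notin K$, then $\xi\in K_j$ for some $j$. In that case $\|L\xi\|_\infty\le j$, and $L\xi=(P_j\xi)(\cdot-y_j)$ on $B(y_j,r_j)$. So $L\xi$ blows up, by choice 2.

Hence $L^{-1}(\mathcal G)=K$. The kernel of $L$ lies in the bounded set $K$, so $L$ is injective.

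### 5.4. The converse

Let $L$ be injective. The set $L^{-1}(\mathcal G)$ is symmetric and contains $0$.

Suppose it contains points $\xi_j$ with $|\xi_j|\to\infty$. We may assume $\xi_j/|\xi_j|\to\omega$. Choose $x$ with $(L\omega)(x)\ne0$, and let $r_j^\alpha=1/|\xi_j|$. The global data $(L\xi_j)_{x,r_j}$ are uniformly bounded and converge locally uniformly to the nonzero constant $(L\omega)(x)$. This contradicts Lemma 7. So $L^{-1}(\mathcal G)$ is bounded.

For $p<p_S$, the estimate of Giga, Matsui and Sasayama [16] states that a solution on $\mathbb R^n\times[0,T)$ satisfies
$$\|u(t)\|_\infty\le C(T-t)^{-1/(p-1)},$$
where $C$ depends only on $n$, $p$ and bounds for $T$ and $\|u(0)\|_\infty$. Together with continuous dependence, this shows that $\mathcal G$ is closed. ∎

## 6. Bounded domains: proof of Theorem 4

We first extend a known comparison criterion [5, 14] from stationary solutions to convergent solutions.

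**Lemma 9.** *Let $\Omega$ be bounded. Suppose that $v\in\mathcal G$ and that $S(t)v$ converges uniformly to a stationary solution $V$ with $V^+\not\equiv0$. Then every $\tilde v\ge v$ with $\tilde v\ne v$ lies in $\mathcal B$. The symmetric statement holds for $\tilde v\le v$ when $V^-\not\equiv0$.*

*Proof.* Fix $q\in(1,p)$. Testing with $V^+$ shows that the first Dirichlet eigenvalue $-\lambda$ of $-\Delta-q(V^+)^{p-1}$ is negative. Let $\zeta>0$ be the corresponding eigenfunction with $\int\zeta=1$.

Suppose $\tilde v\in\mathcal G$. Put $u=S(t)v$ and $w=S(t)\tilde v-u$, so that $w>0$ for $t>0$. Convexity of $F$ on $[0,\infty)$ gives $F(u+w)-F(u)\ge p(u^+)^{p-1}w$. Taking a convex combination with (9), we get
$$F(u+w)-F(u)\ge q(u^+)^{p-1}w+cw^p$$
for some $c>0$. Hence $y=\int w\zeta>0$ satisfies
$$y'\ge\int\big(\lambda+q(u^+)^{p-1}-q(V^+)^{p-1}\big)w\zeta+cy^p .$$
For large $t$ the integral is nonnegative. So $y$ blows up in finite time, a contradiction. ∎

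We now prove Theorem 4. Fix a positive stationary solution $U$. Let $\theta_1<\dots<\theta_m$ be the nonzero boundary points of $K$.

If $\theta_j$ is isolated in $K$, let $U_j$ be the sign-changing stationary solution assigned to it. Otherwise let $U_j=U$. Put $\sigma_j=-1$ if $\theta_j$ is the left endpoint of a nondegenerate component of $K$, and $\sigma_j=1$ otherwise.

**Step 1: a model path.** There is a path $\gamma\in C^1([0,\infty);X)$ such that:

- $\gamma=0$ near $0$, and $\gamma=2U$ on $[R_1,\infty)$;
- $\gamma(\theta)=U_j+\sigma_j(\theta-\theta_j)U$ near $\theta_j$;
- $\gamma(\theta)\in\mathcal G_0$ for $\theta\in K\setminus\{\theta_1,\dots,\theta_m\}$, and $\gamma(\theta)\in\mathcal B$ for $\theta\notin K$.

Inside the nondegenerate components of $K$, use multiples $sU$ with $0\le s<1$. These lie in $\mathcal G_0$. Indeed, $S(t)(sU)$ decreases to a stationary solution $V$ with $0\le V\le sU$, and the identity $\int UV(U^{p-1}-V^{p-1})=0$ forces $V=0$.

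For the gaps, Lemma 9 shows that the half-lines $\{U_j+sU:s>0\}$ lie in $\mathcal B$. So do the half-lines $\{U_j-sU:s>0\}$ when $U_j$ changes sign. All of them lie in one finite-dimensional subspace of $C_0^1$, which we take of dimension at least two. There $E<0$ on the exterior of a large ball, which is connected. So all these half-lines lie in one component of the open set $\mathcal B$, and the gaps can be filled by $C^1$ arcs in $\mathcal B$.

**Step 2: stability of the pattern.** For $c\in C^1([0,R_1];X)$, put
$$|c|_*=\sup_{0\le\theta\le R_1}\big(\|c(\theta)\|+\theta\|c'(\theta)\|\big).$$
We claim that there is $\epsilon>0$ with the following property:

$(\ast)$ If $|c-\gamma|_*<\epsilon$ and $S(t)c(\theta_j)\to U_j$ as $t\to\infty$ for every $j$, then $c^{-1}(\mathcal G)=K$.

Let $\mathcal P$ be the interior of the positive cone of $C_0^1$. By the strong maximum principle and Hopf's lemma, $S(1)'(U_j)U\in\mathcal P$. Also $S(1)U=U\in\mathcal P$. By (F2) there are small $d,\epsilon>0$ such that, when $|c-\gamma|_*<\epsilon$ and $|\theta-\theta_j|<d$,
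$$\sigma_j\frac d{d\theta}S(1)c(\theta)\in\mathcal P,\qquad\text{and}\qquad S(1)c(\theta)\in\mathcal P\ \text{ if }U_j=U .$$

Consider such a $\theta\neq\theta_j$.

- If $\theta\in K$, then $0\le S(1)c(\theta)\le S(1)c(\theta_j)$. So $c(\theta)\in\mathcal G$.
- If $\theta\notin K$, then either $S(1)c(\theta)>S(1)c(\theta_j)$, or $U_j$ changes sign and $S(1)c(\theta)<S(1)c(\theta_j)$. So $c(\theta)\in\mathcal B$ by Lemma 9.

The remaining values of $\theta\in[0,R_1]$ form a compact set, which $\gamma$ maps into the open sets $\mathcal G_0$ and $\mathcal B$. Decreasing $\epsilon$ if necessary, we obtain $(\ast)$.

**Step 3: hitting the stable manifolds.** Let $Z_j$ be the span of the Dirichlet eigenfunctions of $-\Delta-F'(U_j)$ with eigenvalues $\le0$. Let $\pi_j:X\to Z_j$ be the $L^2$-orthogonal projection.

We use the strong stable manifold theorem (see [20, Chapter 9]), which allows $0$ to be an eigenvalue. It gives a continuous map $\omega_j$ from a neighbourhood of $0$ in $\ker\pi_j$ to $Z_j$, such that $\omega_j(0)=0$ and $S(t)(U_j+y+\omega_j(y))\to U_j$. For $v$ near $U_j$ define
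$$\Pi_j(v)=\pi_j(v-U_j)-\omega_j\big((1-\pi_j)(v-U_j)\big).$$
If $\Pi_j(v)=0$, then $S(t)v\to U_j$. Moreover $\Pi_j(U_j+\eta_j)=\eta_j$ for small $\eta_j\in Z_j$.

Identify $Z=Z_1\times\dots\times Z_m$ with a Euclidean space. Extend $\gamma$ to an odd function. Choose smooth even functions $\chi_j$, supported in $(-R_1,R_1)$, with $\chi_j(\theta_i)=\delta_{ij}/\theta_j$. The map
$$\Gamma(\theta,\eta)=\gamma(\theta)+\sum_j\chi_j(\theta)\eta_j$$
is odd and $C^1$ on $\mathbb R\times Z$. The paths $\gamma_\eta(\theta)=\Gamma(\theta,\theta\eta)$ satisfy $\gamma_\eta(\theta_j)=U_j+\eta_j$. Fix a small $r\le1$ such that $|\gamma_\eta-\gamma|_*<\epsilon/2$ for $|\eta|\le r$.

There is $\epsilon'\in(0,\epsilon/2)$ with the following property:

$(\ast\ast)$ If $(c_\eta)_{|\eta|\le r}$ is a continuous family of paths with $|c_\eta-\gamma_\eta|_*<\epsilon'$, then some $c_\eta$ satisfies the hypotheses of $(\ast)$.

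Indeed, for small $\epsilon'$ the continuous map $\eta\mapsto\big(\Pi_j(c_\eta(\theta_j))\big)_j$ differs from the identity by less than $r$ on the ball $|\eta|\le r$. By Brouwer's theorem it has a zero.

Take $R>\max(R_1,1)$, and apply the $C^1$ part of Theorem 1 to $\Gamma$, with $a=0$, on the cube of half-width $R$. Set
$$\phi_\eta=L(1,\eta),\qquad c_\eta(\theta)=S(\tau)(\theta\phi_\eta).$$
Along the ray $\xi=(\theta,\theta\eta)$ we have $\theta\partial_\theta=\xi\cdot\nabla_\xi$. So we may arrange that $|c_\eta-\gamma_\eta|_*<\epsilon'/2$ for all $|\eta|\le r$.

By $(\ast\ast)$ and $(\ast)$, some $\phi_\eta$ satisfies $\Lambda(\phi_\eta)\cap[0,R_1]=K$, with the required limits at the isolated points. This proves the first assertion.

**Step 4: the whole ray.** Now let $p>1+2/n$, that is, $n>\alpha$. We add a narrow positive spike. It will have a negligible effect for $\theta\le R_1$ and will force blow-up for large $\theta$.

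Let $C_p=p2^{p-1}$, and let $\nu$ be the whole-space functional of Section 5.2. Fix a nonzero $\psi\in C_c^\infty(\mathbb R^n)$ with $\psi\geq0$ and
$$C_p2^{p-1}\nu(R_1\psi)\le\tfrac14 .$$
In Step 3, take $R$ so large that $E(R\psi)<0$.

Since $2U$ is a subsolution, $S(t_0)(2U)\ge2U$ for a fixed small $t_0>0$. By (F2), if the approximation in Step 3 is close enough, then
$$S(\tau+t_0)(\theta\phi_\eta)\ge\tfrac32U\qquad(R_1\le\theta\le R,\ |\eta|\le r).\tag{15}$$
With $L$ and $\tau$ now fixed, choose $x_0\in\Omega$. For small $\rho>0$ put
$$\psi^\rho(x)=\rho^{-\alpha}\psi\Big(\frac{x-x_0}\rho\Big),\qquad\tilde\phi_\eta=\phi_\eta+\psi^\rho .$$

*The range $\theta\geq R_1$.* For $R_1\le\theta\le R$, the datum $\theta\tilde\phi_\eta$ blows up by (15), comparison and Lemma 9. Since $p<p_S$, the number $\beta=2\alpha+2-n$ is positive, and
$$E(R\tilde\phi_\eta)=\rho^{-\beta}\big(E(R\psi)+o(1)\big)<0$$
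for small $\rho$, uniformly in $\eta$. As $E(\theta v)/\theta^2$ decreases in $\theta$, the datum $\theta\tilde\phi_\eta$ also blows up for all $\theta\ge R$.

*The range $\theta\le R_1$.* Let $u=S(t)(\theta\phi_\eta)$. Let $M$ bound $|u|$ and $|\partial_\theta u|$ for $t\le\tau$, $\theta\le R_1$ and $|\eta|\le r$. Choose $t_1\in(0,\tau]$ with $C_pM^{p-1}t_1\le1/4$.

Let $h$ be the solution of the linear heat equation in $\mathbb R^n$ with datum $R_1\psi^\rho$. Then
$$\|h(t)\|_1=C\rho^{n-\alpha},\qquad\|h(t)\|_\infty\le Ct^{-n/2}\rho^{n-\alpha},\qquad\int_0^\infty\|h\|_\infty^{p-1}dt=\nu(R_1\psi).\tag{16}$$
The difference $w=S(t)(\theta\tilde\phi_\eta)-u$ is nonnegative and satisfies
$$w_t-\Delta w\le\lambda(t)w,\qquad\lambda(t)=C_p\big(M^{p-1}+\|w(t)\|_\infty^{p-1}\big).$$
As long as $t\le t_1$ and $\|w\|_\infty\le2\|h\|_\infty$, we have $\int_0^t\lambda\le1/2$, and hence $w\le e^{1/2}h$. Since $e^{1/2}<2$, a continuity argument shows that the solution exists and these bounds hold on all of $[0,t_1]$. By (16), $w(t_1)\to0$ uniformly as $\rho\to0$.

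Next, $z=\partial_\theta w$ solves
$$z_t-\Delta z=F'(u+w)z+\big(F'(u+w)-F'(u)\big)\partial_\theta u,\qquad z(0)=\psi^\rho .$$
Here $0\le F'(u+w)\le\lambda(t)$ and $|F'(u+w)-F'(u)|\le C(h+h^{p-1})$. Therefore
$$|z(t_1)|\le Ch(t_1)+C\int_0^{t_1}e^{(t_1-t)\Delta}\big[(h+h^{p-1})|_\Omega\big]\,dt .$$
The part of the integral over $[t_1/2,t_1]$ tends to zero uniformly, by (16).

The part over $[0,t_1/2]$ is at most $C\int_0^{t_1}\!\int_\Omega(h+h^{p-1})$, which also tends to zero. For $p\le2$ this follows from (16) and Hölder's inequality. For $p>2$ it follows from (16) and
$$\int_\Omega h^{p-1}\le\|h\|_1\big(1+\|h\|_\infty^{p-1}\big).$$

Thus $w(t_1)$ and $\partial_\theta w(t_1)$ tend to zero in $X$, uniformly in $\theta\le R_1$ and $|\eta|\le r$. Apply the $C^1$ map $S(\tau-t_1)$. For small $\rho$, the paths $\tilde c_\eta(\theta)=S(\tau)(\theta\tilde\phi_\eta)$ then satisfy $|\tilde c_\eta-\gamma_\eta|_*<\epsilon'$.

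By $(\ast\ast)$ and $(\ast)$, some $\eta$ gives $\Lambda(\tilde\phi_\eta)\cap[0,R_1]=K$, with the required limits. All larger multiples blow up, so $\Lambda(\tilde\phi_\eta)=K$. ∎
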